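# #P-hardness for the Moran process and the cover time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieberman, Hauert, and Nowak [15] introduced the Moran process on graphs, and Díaz et al. [8] showed that its fixation probability can be estimated by sampling. Ibsen-Jensen, Chatterjee, and Nowak [12] proved hardness results for variants in which fitness depends on the neighborhood, but the complexity of the original model with constant fitness $r$ remained open. We prove that, for every rational $r>1$, it is #P-hard to compute the fixation probability of a simple undirected graph, either exactly or to a polynomial number of bits. If the initial set of mutants is part of the input, we obtain a dichotomy in which $r=1$ is the only tractable case.

The second quantity we classify is the cover time of a graph. We prove that it is #P-hard in the same sense, again for simple undirected graphs.

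Both proofs adapt the reduction of Brand, Dell, and Roth [6] for counting forests, which adds an apex and then interpolates block by block. We carry this approach over from polynomials to analytic functions whose values are only known approximately.

## 1 Introduction

Many basic quantities of random processes on graphs are easy to estimate and seem hard to compute. Simulation approximates them up to an error $\epsilon$ in time polynomial in $1/\epsilon$, which yields logarithmically many correct bits in polynomial time. For hitting times of a random walk, the remaining bits come from a small linear system. If the state of the process is a *set* of vertices, however, that system has exponentially many unknowns. It is natural to ask whether the problem is then #P-hard in the sense of Valiant [18].

Our main results answer this question for 1) the fixation probability of the Moran process and 2) the cover time of the simple random walk. To our knowledge, no hardness result was known for either problem on undirected graphs.

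Both quantities are rational, but the obvious bounds on their denominators have exponentially many bits. To keep the output short, we say that an algorithm *computes* a quantity if, given an instance and an integer $p$ in unary, it returns a rational number within $2^{-p}$ of the true value. Hardness in this sense implies hardness of finding the exact fraction and, by binary search, of comparing the value with a given threshold. All reductions are deterministic polynomial-time Turing reductions.

### 1.1 The fixation probability

Let $G$ be a connected simple graph with at least two vertices. Every vertex is either a *mutant*, of fitness $r>0$, or a *resident*, of fitness $1$. In each step of the Moran process, a vertex is chosen with probability proportional to its fitness, and it copies its type to a uniformly random neighbor. Eventually the mutants either take over or go extinct. Let $\rho_r(G,S)$ be the probability that they take over when they initially occupy the set $S$. The *fixation probability* of $G$ is
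$$\rho_r(G)=\frac1{|V(G)|}\sum_{v\in V(G)}\rho_r(G,\{v\}).$$

This is the central quantity of evolutionary graph theory. It has a closed form on regular graphs [15], and its derivative at $r=1$ can be computed in polynomial time [3]. Díaz et al. [8] gave a fully polynomial randomized approximation scheme for $r\ge1$, and Goldberg, Lapinskas, and Richerby [11] gave a faster one. On the negative side, NP-, #P-, and PSPACE-hardness are known for models in which the fitness of an individual depends on the types around it [12, 15]. These reductions use that dependence to encode their instances, so they do not apply to constant fitness.

**Our contributions:** We prove hardness for the original model, without weights or directed edges.

**Theorem 1 (The fixation probability is #P-hard).** *For every fixed rational $r>1$, it is #P-hard to compute $\rho_r(G)$ for a given connected simple graph $G$.*

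In particular, the running time of the known approximation schemes cannot be made polynomial in $\log(1/\epsilon)$ unless #P has randomized polynomial-time algorithms. If the initial mutants are given, we can classify every value of $r$.

**Corollary 2 (Dichotomy for the Moran process).** *Let $r>0$ be rational. If $r=1$, then $(G,S)\mapsto\rho_r(G,S)$ can be computed in polynomial time. Otherwise it is #P-hard, and it can be computed in polynomial time with a #P-oracle.*

We do not settle the case of a single random mutant with $r<1$, or the case of graphs of bounded degree.

The proof of Theorem 1 follows the three steps by which Brand, Dell, and Roth [6] reduce counting perfect matchings to counting forests. First, we pass to a weighted process and add an apex, so that perfect matchings appear when a weight is set to $-1$. Second, we give each block of vertices its own indeterminate and recover the relevant coefficient by inverting a Kronecker power of a Vandermonde matrix. Third, we simulate the weights in simple graphs.

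Block interpolation is due to Curticapean [7]. In [6, 7] it is used with linearly many blocks to obtain lower bounds under #ETH. We use a constant number of blocks, and nothing here depends on that hypothesis, whose refutation has recently been announced (see [17]). Our obstacle is a different one: the functions we interpolate have no useful degree bound, and our gadgets are correct only in the limit. We therefore replace degree bounds with Cauchy's estimates on a disc of inverse polynomial radius. This is a form of Richardson extrapolation. For other uses of truncated Taylor series and of limits of gadgets in hardness proofs, see [5] and [4].

### 1.2 The cover time

Let $\tau_{\mathrm{cov}}$ be the first time at which the simple random walk on a connected graph $G$ has visited every vertex. The *cover time* is $\operatorname{cov}(G)=\max_v\mathbf E_v\tau_{\mathrm{cov}}$, where $v$ is the starting vertex. It is at most $|V(G)|^3$ by [1], so it can be estimated by simulation. Aldous and Fill [2] asked for a deterministic approximation algorithm. Kahn, Kim, Lovász, and Vu [13] achieved the factor $O((\log\log n)^2)$, and Ding, Lee, and Peres [9] achieved a constant factor. For trees, Feige and Zeitouni [10] gave an approximation scheme.

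**Our contributions:** We show that this line of work cannot lead to an exact polynomial-time algorithm unless all of #P has one.

**Theorem 3 (The cover time is #P-hard).** *It is #P-hard to compute $\operatorname{cov}(G)$ for a given connected simple graph $G$.*

The same follows for the expected cover time from a given vertex. Both problems can be solved with a #P-oracle, as we note in the appendix. The proof again adds an apex, and now a single Taylor coefficient counts Hamiltonian paths.

## 2 Preliminaries

We write $d(v)$ for the degree of $v$, and $\|\cdot\|$ for the maximum absolute row sum of a matrix. The Kronecker powers of an invertible matrix $\mathsf V$ satisfy $\|(\mathsf V^{\otimes d})^{-1}\|=\|\mathsf V^{-1}\|^d$. The *polydisc of radius $1/R$* consists of all $t\in\mathbf C^d$ with $\max_i|t_i|\le1/R$. A function is holomorphic on it if it is holomorphic on a neighborhood. We write $[t^e]f$ for Taylor coefficients at the origin. Implied constants may depend on $r$.

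Our reductions start from the following problems.

**Theorem 4 (Valiant [18]; Liśkiewicz, Ogihara, and Toda [16]).** *It is #P-hard to count the perfect matchings of a bipartite graph, and it is #P-hard to count the Hamiltonian paths of a graph.*

Both reductions use the following form of interpolation.

**Lemma 5 (Block interpolation for analytic functions).** *Fix $d$, let $R,D\ge1$ be integers, and set $N=(2D^2)^{2d}R^2$. Let $N_1,\dots,N_d\ge N$ be integers and let $e\in\{0,\dots,D-1\}^d$. Suppose that $f$ is holomorphic with $|f|\le B$ on the polydisc of radius $1/R$. Given the values*
$$f\Big(\frac1{N_1j_1},\dots,\frac1{N_dj_d}\Big),\qquad j\in\{1,\dots,D\}^d,$$
*up to an error $\delta$, we can compute $[t^e]f$ in polynomial time up to the error*
$$N_1^{e_1}\cdots N_d^{e_d}\,\Big((2D^2)^{dD}\,\delta+d\,2^dB\,N^{-D/2}\Big).$$

*Proof.* Let $g(u)=f(u_1/N_1,\dots,u_d/N_d)$ and $\theta=R/N\le1/2$. Cauchy's estimates give $|[u^m]g|\le B\theta^{m_1+\dots+m_d}$. Let $g^*$ consist of the terms of $g$ in which all exponents are less than $D$. Then $|g-g^*|\le d2^dB\theta^D$ on the unit polydisc. Hence we know $g^*$ on the grid $\{1,\frac12,\dots,\frac1D\}^d$ up to the error $\delta+d2^dB\theta^D$.

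The values of $g^*$ on the grid arise from its coefficients by multiplication with $\mathsf V^{\otimes d}$, where $\mathsf V_{jm}=j^{-m}$. The $j$th column of $\mathsf V^{-1}$ lists the coefficients of the Lagrange polynomial $\prod_{i\ne j}j(iu-1)/(i-j)$. These are at most $(2D^2)^{D-1}$ in absolute value, so $\|\mathsf V^{-1}\|\le(2D^2)^D$. Solving the system thus increases the error by a factor of at most $(2D^2)^{dD}$. The claim follows from $(2D^2)^d\theta=N^{-1/2}$ and $[t^e]f=N_1^{e_1}\cdots N_d^{e_d}\,[u^e]g$. ∎

The next standard estimate will provide the radius.

**Lemma 6 (Perturbing an absorbing chain).** *Let $[P(t)\ E(t)]$ be a block matrix that is holomorphic on a disc around $0$, where $P(t)$ is square. Suppose that $[P(0)\ E(0)]$ is substochastic, that $\|(\mathrm{Id}-P(0))^{-1}\|\le\Lambda$, and that*
$$\big\|[P(t)\ E(t)]-[P(0)\ E(0)]\big\|\le\Lambda|t|^j.$$
*For $t$ in the disc with $2\Lambda^2|t|^j\le1$, the equation $X=P(t)X+E(t)$ has a unique solution $X(t)$. It is holomorphic and satisfies $\|X(t)-X(0)\|\le2\Lambda^2|t|^j$.*

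The bound on the inverse says that the chain $P(0)$ is absorbed after at most $\Lambda$ steps in expectation, from every state.

*Proof.* A Neumann series gives $\|(\mathrm{Id}-P(t))^{-1}\|\le2\Lambda$. The entries of $X(0)$ are absorption probabilities, so $\|X(0)\|\le1$. Hence the right side of
$$(\mathrm{Id}-P(t))(X(t)-X(0))=(P(t)-P(0))X(0)+E(t)-E(0)$$
has norm at most $\Lambda|t|^j$. ∎

## 3 Computing the fixation probability is #P-hard

Fix a rational $r>1$. We mostly run the Moran process in continuous time. A vertex $u$ then copies its type to each neighbor at rate $r/d(u)$ if it is a mutant, and at rate $1/d(u)$ otherwise. This does not change the distribution of the sequence of distinct states.

### 3.1 The multivariate extinction function

Let $H$ be a graph with $h$ vertices in which every vertex $u$ has a *speed* $x_u>0$ and a *weight* $w_u\ge1$. We write $w(S)=\sum_{u\in S}w_u$. The states of the *weighted process* are the sets $S\subseteq V(H)$. Every edge $uv$ with $u\in S$ and $v\notin S$ adds $v$ to $S$ at rate $rx_u$ and removes $u$ from $S$ at rate $x_v$. In addition, the process is *killed* at rate $(r-1)w(S)$. Let $f(S)$ be the probability of reaching $\emptyset$ from $S$ before being killed. We define
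$$F(H;x,w)=\sum_{u\in V(H)}f(\{u\}).$$

Let $q(S,S')$ be the total rate from $S$ to $S'\neq S$, and let $q(S,S)=-\sum_{S'\ne S}q(S,S')$. Then $f(\emptyset)=1$, and for $S\ne\emptyset$ we have
$$f(S)=\sum_{S'}\frac{q(S,S')}{(r-1)w(S)}\,f(S').$$
The coefficients are linear in the speeds, and their absolute values sum to at most $\frac{2(r+1)h}{r-1}\max_u|x_u|$. On a polydisc of radius $1/O(h)$, this is at most $1/2$, so we may iterate the equation. It follows that $F$ is holomorphic in the speeds on this polydisc, with $|F|\le h$. Its homogeneous part of degree $m$ is
$$\sum_{S_0,\dots,S_m}\ \prod_{i=0}^{m-1}\frac{q(S_i,S_{i+1})}{(r-1)\,w(S_i)},\tag{1}$$
where $|S_0|=1$, $S_m=\emptyset$, and all other $S_i$ are nonempty.

We need the weighted version of the hook length formula for forests (see [14] for unit weights). For a rooted forest with $m$ vertices, let $T_v$ consist of $v$ and its descendants. Then
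$$\sum_{(v_1,\dots,v_m)}\ \prod_{i=1}^m\frac1{w(\{v_i,\dots,v_m\})}=\prod_v\frac1{w(T_v)},\tag{2}$$
where the sum is over the vertex orders in which parents precede their children. Indeed, by induction, the orders that begin with a root $u$ contribute the right side times $w(T_u)/w(\{v_1,\dots,v_m\})$, and these factors sum to $1$.

Now let $\Gamma$ be a bipartite graph with sides $X$ and $Y$ of size $n\ge2$. We obtain $H$ by adding an apex $a$ that is adjacent to all of $X$, and a vertex $b$ that is adjacent only to $a$. We assign speeds and weights by blocks:

| block | $\{a\}$ | $\{b\}$ | $X$ | $Y$ |
|---|---|---|---|---|
| speed | $x$ | $x$ | $x$ | $y$ |
| weight | $\alpha$ | $2\alpha$ | $1$ | $\gamma$ |

By (1), the coefficient $\Phi(\alpha,\gamma)=[x^{4n+1}y^0]F$ is a rational function. We may therefore consider it at negative weights as well.

**Lemma 7 (Perfect matchings from an apex).** *Let*
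$$\Psi(\gamma)=\gamma^{-n}\sum_{\varphi}\prod_{u\in X}\frac1{1+|\varphi^{-1}(u)|\,\gamma},$$
*where $\varphi$ ranges over the maps $Y\to X$ that send each vertex to one of its neighbors. Then*
$$\operatorname*{Res}_{\alpha=-n-n\gamma}\Phi=\frac{(1-n)\,r^{2n}}{(r-1)^{4n+1}}\,\Psi(\gamma)^2.$$
*Moreover, $\lim_{\gamma\to-1}(1+\gamma)^{2n}\Psi(\gamma)^2$ is the square of the number of perfect matchings of $\Gamma$.*

*Proof.* We obtain $\Phi$ from (1) by setting $m=4n+1$, $x=1$, and $y=0$. Let $U=\{a\}\cup X\cup Y$, so that $w(U)=\alpha+n+n\gamma$. No other nonempty set has a weight proportional to this one. Hence only sequences that visit $U$ contribute to the residue.

It takes at least $2n$ steps to get from a singleton to $U$, and at least $2n+1$ steps to get from $U$ to $\emptyset$. A contributing sequence therefore grows in every step until $S_{2n}=U$, and it shrinks in every step afterwards. Thus the pole is at most simple, and the residue equals $(r-1)^{-4n-1}\Sigma_\uparrow\Sigma_\downarrow$. Here $\Sigma_\uparrow$ and $\Sigma_\downarrow$ are the sums over the two phases, without the factor $1/w(U)$ and evaluated at $w(U)=0$.

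The shrinking phase starts with $b$ removing $a$, at rate $1$. The vertices of $X\cup Y$ are then removed in some order $v_1,\dots,v_{2n}$, and the denominators are the weights $w(\{v_i,\dots,v_{2n}\})$. A vertex of $X$ is removed at rate $1$, by $a$. A vertex $v\in Y$ is removed at a rate equal to the number of its neighbors that were removed earlier. We expand the product of the rates by choosing one such neighbor $\varphi(v)$ for every $v\in Y$. Each $\varphi$ defines a forest of stars rooted in $X$, and (2) yields $\Sigma_\downarrow=\Psi$.

In the growing phase, we have $S_i=\{v_0,\dots,v_i\}$ for some order $v_0,\dots,v_{2n}$ of $U$. The rate of adding $v_i$ is $r$ times the number of its earlier neighbors outside $Y$. Choosing one of them as the parent of $v_i$ produces a rooted spanning tree of $H[U]$ in which no vertex of $Y$ has a child. Since $w(U)=0$, the denominators are $w(S_{i-1})=-w(\{v_i,\dots,v_{2n}\})$, and the $2n$ signs cancel. By (2), each such tree contributes $r^{2n}\prod_{v\ne v_0}1/w(T_v)$.

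These trees consist of the star between $a$ and $X$, the edges of a map $\varphi$, and a root in $\{a\}\cup X$. The trees with root $a$ contribute $r^{2n}\Psi$ in total. Moving the root to $u\in X$ replaces the denominator $1+|\varphi^{-1}(u)|\gamma$ with
$$w(T_a)=w(U)-\big(1+|\varphi^{-1}(u)|\gamma\big),$$
so it only changes the sign. Therefore $\Sigma_\uparrow=(1-n)r^{2n}\Psi$.

For the last claim, note that $(1+\gamma)/(1+j\gamma)$ tends to $1$ if $j=1$ and to $0$ otherwise. So only the bijections $\varphi$ survive in the limit, and these are the perfect matchings. ∎

Next we recover $\Phi$ from values of $F$ at positive parameters.

**Lemma 8 (From coefficients to values using block interpolation).** *Suppose that an oracle computes $F(H;x,w)$ whenever all $1/x_u$ and $w_u$ are positive integers given in unary. Then we can find $\Phi$, as a quotient of two polynomials, in polynomial time.*

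*Proof.* Fix positive integers $\alpha$ and $\gamma$. We apply Lemma 5 to $F$ as a function of $(x,y)$, with $R=O(n)$, $B=h$, $e=(4n+1,0)$, $N_1=N_2=N$, and $D=8n+2+2p$. The error is at most
$$N^{4n+1}(2D^2)^{2D}\delta+8hN^{-p}.$$
The oracle lets us make $\delta$ exponentially small, so we obtain $\Phi(\alpha,\gamma)$ to any polynomial number of bits.

Write $r=r_1/r_2$ with positive integers $r_1,r_2$. Let $\Delta=\prod(i\alpha+j+l\gamma)^{4n+1}$, where the product is over the nonzero triples with $0\le i\le3$ and $0\le j,l\le n$. By (1), the function $(r_1-r_2)^{4n+1}\Delta\Phi$ is a polynomial of degree $O(n^3)$ with integer coefficients. We find its exact values on a grid of side length $O(n^3)$ by rounding, and then we interpolate. ∎

### 3.2 From weighted graphs to simple graphs

We use the potential $\phi(S)=\sum_{v\in S}1/d(v)$ of Díaz et al. [8]. The first part of the following lemma is theirs.

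**Lemma 9 (Large sets rarely die out).** *Let $G$ be connected with minimum degree at least $K$, and let $S\subseteq V(G)$ be the initial set of mutants. The discrete Moran process is absorbed after at most $\frac r{r-1}|V(G)|^4$ steps in expectation. Its extinction probability is at most $r^{-K\phi(S)/2}$.*

*Proof.* An edge between a mutant $u$ and a resident $v$ contributes $(r-1)/(d(u)d(v))$ to the drift of $\phi$ in continuous time. Before absorption, a discrete step therefore increases $\phi$ by at least $(r-1)/(r|V(G)|^3)$ in expectation. The first claim follows from $\phi\le|V(G)|$.

Let $c=\frac12\ln r$ and $\theta=cK$. For $0\le z\le c$, we have $1-e^{-z}\ge ze^{-c}$ and $e^z-1\le ze^c$. The same edge thus contributes
$$\frac r{d(u)}\big(e^{-\theta/d(v)}-1\big)+\frac1{d(v)}\big(e^{\theta/d(u)}-1\big)\le\frac{\theta\,(e^c-re^{-c})}{d(u)d(v)}=0$$
to the relative drift of $e^{-\theta\phi}$. So $e^{-\theta\phi}$ is a supermartingale, and optional stopping proves the second claim. ∎

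**Lemma 10 (Simulating speeds and weights).** *The oracle of Lemma 8 can be implemented in polynomial time with an oracle that computes $\rho_r$ on connected simple graphs.*

*Proof.* Let $s_u=1/x_u$ and $k=\sum_us_uw_u$. Note that $h\le k$ and $s_u\le k$. We obtain $H^+$ from $H$ by attaching $s_uw_u$ pendant vertices, called *ports*, to every vertex $u$. Let $d^+(u)\le2k$ be the degree of $u$ in $H^+$. For a large integer $K$, we construct $G_K$ as follows.

1. Take $K^3$ disjoint copies of $H^+$. The copies of vertices of $H$ are called *cores*.
2. Join all $kK^3$ ports into one clique.
3. For every $u\in V(H)$, add a set $Z_u$ of $s_uK-d^+(u)$ *hubs*, and join each of them to all copies of $u$.

This graph is simple and connected. Copies of $u$ have degree $s_uK$, ports have degree $kK^3$, and hubs have degree $K^3$. The hubs set the speeds of the cores, and a successful invasion of the clique plays the role of killing. We will see that $1-\rho_r(G_K)$ tends to $(F+k/r)/(h+k)$, and that this limit can be found by extrapolation.

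Let $L\ge h+36$ be an integer that we choose at the end. Throughout, $K$ exceeds a sufficiently large polynomial in $k$ and $L$.

*Truncation.* We *halt* the process on $G_K$ as soon as it has $L$ mutant cores, $L$ mutant ports, or $L$ mutant hubs. We claim that the probability of halting and later going extinct is $O(e^{-cL/k})$ for a constant $c>0$.

If there are $L$ mutant cores, then $\phi\ge L/(kK)$, and Lemma 9 bounds the extinction probability by $r^{-L/(2k)}$.

Next let $i$ be the number of mutant ports, and let $\lambda=i(1-i/(kK^3))$. Then $i$ increases at rate at least $r\lambda$ and decreases at rate at most $\lambda+i/K$. While $i<kK^3/2$, the ratio of these rates is at least $r/(1+2/K)\ge\sqrt r$. By the gambler's ruin bound, $i$ gets from $L$ to at least $kK^3/2$ before reaching $0$, except with probability $r^{-L/2}$. At that point $\phi\ge1/2$, and Lemma 9 bounds the extinction probability by $r^{-K/4}\le r^{-L/2}$.

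Finally, before halting, the number of mutant hubs increases at rate at most $rL$. When it is positive, it decreases at rate at least $(K^3-L)/(kK)\ge rLK$. So each of its excursions from $0$ reaches $L$ with probability at most $K^{1-L}$. Since $|V(G_K)|\le K^4$, Lemma 9 bounds the expected number of excursions by $O(K^{16})$. The hubs therefore cause the halt with probability at most $2^{-L}$. This proves the claim.

*The linear system.* Up to permutations of the copies and of the sets $Z_u$, a state is a pair $(\sigma,\eta)$. Here $\sigma$ is the multiset of the mutant sets of the *touched* copies, that is, those that contain a mutant, and $\eta_u$ is the number of mutants in $Z_u$. The set of states in which the process has not halted does not depend on $K$.

Let $t=1/K$. Consider a state with $m$ touched copies, $i$ mutant ports, and $c_u$ mutant copies of $u$. Its transitions are the following.

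| event | rate |
|---|---|
| a copy of $u$ converts a given core or port next to it | $rt/s_u$ or $t/s_u$ |
| a port converts its core | $rt^3/k$ or $t^3/k$ |
| resident ports convert a given mutant port | $1-it^3/k$ |
| mutant ports convert a given port of a touched copy | $rit^3/k$ |
| mutant ports convert a given port of $H^+$ in some untouched copy | $ri(1-mt^3)/k$ |
| $\eta_u$ increases | $rc_u\big(1-(d^+(u)+\eta_u)t/s_u\big)$ |
| $\eta_u$ decreases | $\eta_u(t^{-2}-c_ut)/s_u$ |
| mutant hubs convert $u$ in a given touched copy | $r\eta_ut^3$ |
| mutant hubs convert $u$ in some untouched copy | $r\eta_u(1-mt^3)$ |
| resident hubs convert a given mutant copy of $u$ | $s_ut^2-(d^+(u)+\eta_u)t^3$ |

Let $g$ be the probability of going extinct before halting. It is $1$ at the empty state and $0$ at the halted states. At every other state $\xi$, it satisfies
$$\sum_{\xi'}\operatorname{rate}(\xi,\xi')\,\big(g(\xi')-g(\xi)\big)=0.\tag{3}$$
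We solve this system for complex $t$. We write $O^*(t^j)$ for a holomorphic function or matrix whose norm is at most $\operatorname{poly}(k,L)\,|t|^j$ on a disc of radius $1/\operatorname{poly}(k,L)$.

*States with mutant hubs.* If $\eta\ne0$, we divide (3) by $t^{-2}\sum_u\eta_u/s_u$. The sum is at least $1/k$. Up to $O^*(t^2)$, the resulting equations are those of a chain that removes one mutant hub in each step and leaves $\sigma$ unchanged. This chain reaches $\eta=0$ in fewer than $L$ steps. Let $g_0$ be the vector of all values $g(\sigma,0)$, including the empty state. Lemma 6 gives
$$g(\sigma,\eta)=g(\sigma,0)+O^*(t^2)\cdot g_0.\tag{4}$$

*States without mutant hubs.* We substitute (4) into the remaining equations. The transitions that create a mutant hub then contribute only $O^*(t^2)\cdot g_0$. If $i\ge1$, we divide (3) by $(r+1)i$. If $i=0$, we divide it by the total rate of the events in the first row of the table. This rate is $t$ times a number that is at least $r$, because a mutant copy of $u$ converts its ports at total rate $rw_ut$. Up to $O^*(t)$, we obtain the equations of the following *limit chain*.

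- If $i\ge1$, then a new copy with one mutant port appears with probability $r/(r+1)$. Otherwise a random mutant port becomes a resident. The cores do not change.
- If $i=0$, then an event from the first row is chosen with probability proportional to its rate.

An excursion with $i\ge1$ is a biased random walk. Its expected length is $O(L)$, and it halts with probability at least $1-1/r$. When $i=0$, the next step starts an excursion with probability at least $1/(2h+1)$. So the limit chain is absorbed after $O(L)$ steps in expectation, from every state. By Lemma 6 and (4), the system has a unique solution, and it has the form $g(t)=g(0)+O^*(t)$.

Let $\bar g(t)$ be the average of $g$ over the position of a single initial mutant. A position in $H^+$ has probability $1/(h+k)+O^*(t^2)$, and the hubs have probability $O^*(t^2)$. Hence there is an integer $R=\operatorname{poly}(k,L)$ such that $\bar g$ is holomorphic with $|\bar g|\le2$ on the disc of radius $1/R$, and
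$$1-\rho_r(G_K)=\bar g(1/K)+O(e^{-cL/k})\qquad\text{for all integers }K\ge R.\tag{5}$$

*The value at zero.* In the limit chain, an excursion that starts at $i=1$ halts with probability $(1-1/r)/(1-r^{-L})$. Otherwise it ends with the cores unchanged. A single mutant port therefore goes extinct with probability $1/r+O(r^{-L})$.

If we start from a single core, the mutant cores form a set $S$ within one copy. After dividing the rates by $t$, this set moves exactly as in the weighted process, and excursions start at rate $rw(S)$. We thus obtain the weighted process with the weights $w/(1-r^{-L})$.

Multiplying all weights by $1+\epsilon$ changes $f$ by at most $\epsilon$. Indeed, if a trajectory avoids being killed with probability $e^{-z}$, this probability changes by $e^{-z}-e^{-(1+\epsilon)z}\le\epsilon ze^{-z}\le\epsilon$. It follows that
$$\bar g(0)=\frac{F(H;x,w)+k/r}{h+k}+O(r^{-L}).\tag{6}$$

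*Extrapolation.* Given the precision $p$, we choose a sufficiently large $D=p+O(1+\log k)$. We then choose $L=\operatorname{poly}(k,D)$ so that the errors in (5) and (6) are at most $2^{-D}(2D^2)^{-D}$, and we ask the oracle for the same precision. This choice of $L$ determines $R$ and $N$. We apply Lemma 5 with $d=1$, $e=0$, and $N_1=N$ to the answers for $G_N,G_{2N},\dots,G_{DN}$. It returns $\bar g(0)$ up to the error $6\cdot2^{-D}$, and (6) yields $F$ up to $2^{-p}$. All queried graphs have polynomial size. ∎

It remains to put the three steps together.

*Proof of Theorem 1.* Given $\Gamma$ and an oracle for $\rho_r$, we find the rational function $\Phi$ by Lemmas 8 and 10. It has two variables and polynomial degree, so we can compute the residue and the limit of Lemma 7 in polynomial time. Since $n\ge2$, the constant in that lemma is not zero. We divide by it and take a square root to obtain the number of perfect matchings of $\Gamma$. The claim follows from Theorem 4. ∎

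The short derivation of Corollary 2 is in the appendix.

## 4 Computing the cover time is #P-hard

We reduce from counting Hamiltonian paths. We first identify a Taylor coefficient that counts them, and afterwards show that the auxiliary vertices have a negligible effect on the cover time.

### 4.1 Hamiltonian paths from an apex

Let $H$ be a graph with $n\ge2$ vertices, and let $\operatorname{ham}(H)$ be the number of its Hamiltonian paths, counted once in each direction. We obtain $H'$ by adding $n$ isolated vertices, called *dummies*, and we write $V'=V(H')$.

For integers $K,J,I\ge2n$, let $M=KJI$. The graph $G$ consists of $H'$, a vertex $z$, a clique $Q$ of size $8M$, and independent sets $O$, $A$, and $A'$ of sizes $M$, $K$, and $JK$. We add all edges between $O$ and $Q\cup A\cup A'$, between $A$ and $V'$, and between $A'$ and $z$. The set $A$ acts as an apex for $H'$ whose edges have weight $K$.

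Let $W=V'\cup\{z\}$, and let $\tau$ be the first time at which all of $W$ has been visited. The vertices of $O$ have the same neighbors, so we may write $\mathbf E_O\tau$. With $t=1/K$, $s=1/J$, and $\mu=1/I$, we define
$$\Theta(t,s,\mu)=\frac K{80M^2}\,\mathbf E_O\tau.$$

**Lemma 11 (The coefficient that counts Hamiltonian paths).** *For some integer $R=O(n^2)$, the function $\Theta$ extends holomorphically to the polydisc of radius $1/R$, where it satisfies $|\Theta|\le2^{2n+3}$. Moreover,*
$$[t^{n-1}s^{n+2}\mu^0]\,\Theta=(n+1)!\cdot\operatorname{ham}(H).$$

*Proof.* Let $T_S$ be the hitting time of a set $S$. By inclusion–exclusion, we have $\tau=\sum_{\emptyset\ne S\subseteq W}(-1)^{|S|+1}T_S$. We contract $O$ to one vertex, keeping parallel edges. Let $h_S(v)=\Pr_v(T_S<T_O)$, and let $C_S$ be the sum of $h_S(v)$ over all edges from $O$ to a vertex $v$. By reversibility, a walk from $O$ visits $v$ exactly $d(v)(1-h_S(v))/C_S$ times in expectation before $T_S$. Hence
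$$\mathbf E_OT_S=\frac1{C_S}\sum_vd(v)\big(1-h_S(v)\big).\tag{7}$$

For a walk $\omega=(u_1,\dots,u_l)$ in $H'$, let
$$\operatorname{wt}(\omega)=t^{l-1}\prod_{i=1}^l\frac1{1+t\,d_{H'}(u_i)}.$$
This is the probability that the random walk from $u_1$ follows $\omega$ and then moves to $A$. Let $p_S(u)$ be the total weight of the walks that start at $u$ and meet $S$, and let $c_S=\sum_{u\in V'}p_S(u)$. For complex $|t|\le1/(4n)$, these series converge absolutely, and $c_S=|S\cap V'|+O(n^2|t|)$.

The function $h_S$ vanishes on $Q\cup O$. Its other values are
$$h_S(A)=\frac{c_S}{M+c_S},\qquad h_S(A')=\frac{[z\in S]}{M+1},\qquad h_S(z)=[z\in S],$$
and $h_S(u)=p_S(u)+(1-p_S(u))h_S(A)$ for $u\in V'$. Since $1/M=ts\mu$, we get
$$\frac{C_S}K=\frac{c_S}{1+ts\mu\,c_S}+\frac{[z\in S]}{s\,(1+ts\mu)}.$$

The degrees in $Q\cup O$ sum to $80M^2-8M+M(K+JK)$. After division by $M^2$, the degree sums of $A$ and of $A'$, and the degrees in $W$, are polynomials in $t,s,\mu$ that are divisible by $\mu$. So the sum in (7) equals $80M^2(1+O(|\mu|))$ on a polydisc of radius $1/O(n^2)$. If the radius is small enough, then $|C_S/K|\ge1/2$ for all nonempty $S$. Each of the fewer than $2^{2n+1}$ terms of $\Theta$ is then holomorphic and bounded by $4$. This proves the first claim.

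At $\mu=0$, we have
$$\Theta(t,s,0)=\sum_{\emptyset\ne S\subseteq V'}\frac{(-1)^{|S|+1}}{c_S}+\sum_{S\subseteq V'}(-1)^{|S|}\frac s{1+s\,c_S}.$$
With $m=n+1$, the coefficient of $s^{m+1}$ is $(-1)^m\sum_S(-1)^{|S|}c_S^m$. We expand $c_S^m$ as a sum over tuples $(\omega_1,\dots,\omega_m)$ of walks and use the identity
$$\sum_{S\subseteq V'}(-1)^{|S|}\prod_{i=1}^m[\omega_i\text{ meets }S]=\sum_{P\subseteq\{1,\dots,m\}}(-1)^{|P|}\,\big[\text{the walks }\omega_i\text{ with }i\in P\text{ cover }V'\big].$$
Every dummy needs a walk of its own. So the right side is $(-1)^m$ if the tuple consists of the $n$ dummies and one walk that covers $H$, and it is $0$ otherwise. The coefficient of $s^{n+2}$ is therefore $(n+1)!$ times the total weight of the walks that cover $H$. Such a walk has at least $n-1$ edges, with equality exactly for Hamiltonian paths. Thus the total weight is $\operatorname{ham}(H)\,t^{n-1}$ plus terms of higher order. ∎

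### 4.2 Covering the auxiliary vertices

The clique $Q$ determines the worst starting point. The dummies ensure that $W$ is almost never covered before the other vertices.

**Lemma 12 (The auxiliary vertices are negligible).** *There is a constant $C$ such that, whenever $I\ge\max\{K,Cn^4\}$, we have*
$$\Big|\frac K{80M^2}\Big(\operatorname{cov}(G)-9+\frac1M\Big)-\Theta(t,s,\mu)\Big|\le2I^{-n/8}.$$

*Proof.* Every vertex $v$ satisfies $\mathbf E_v\tau\le\mathbf E_vT_O+\mathbf E_O\tau$. For $v\in Q$, equality holds and $\mathbf E_vT_O=9-1/M$. From any vertex outside $Q$, the walk reaches $O$ within two steps with probability at least $1/4$, and it cannot enter $Q$ earlier. So $\mathbf E_vT_O\le8$ for these vertices, and
$$\max_v\mathbf E_v\tau=\mathbf E_O\tau+9-1/M.$$

It remains to bound $\mathbf E_v(\tau_{\mathrm{cov}}-\tau)$ for every $v$. Let $\tau'$ be the time needed to visit the at most $11M$ vertices outside $W$, and let $\ell=\lceil M\sqrt I\rceil$. Since $\tau_{\mathrm{cov}}=\max\{\tau,\tau'\}$, we have
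$$0\le\tau_{\mathrm{cov}}-\tau\le\ell\cdot[\tau\le\ell]+\tau'\cdot[\tau'>\ell].$$

From any vertex, the walk reaches $O$ within two steps with probability at least $1/9$. From there it reaches any given vertex outside $W$ within two steps with probability at least $1/(12M)$. Hence $\Pr_v(\tau'>j)\le11M\big(1-\frac1{200M}\big)^{\lfloor j/4\rfloor}$, and the second term has expectation $O\big(M^2\sqrt I\,e^{-\sqrt I/800}\big)$.

For the first term, note that a dummy can be entered only from $A$, with probability at most $n/M$ per visit to $A$. From any starting point, the expected number of sojourns in $A\cup V'$ during $\ell$ steps is at most $1+\ell K/(8M)$. Each sojourn visits $A$ at most twice in expectation. So the walk enters a dummy during its next $\ell$ steps with probability at most
$$\frac{2n}M\Big(1+\frac{\ell K}{8M}\Big)\le\frac{3n}{\sqrt I}.$$
The event $\tau\le\ell$ requires at least $n-1$ such entries. By the strong Markov property, its probability is at most $(3n/\sqrt I)^{n-1}$.

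After multiplication by $K/(80M^2)$, the error is at most
$$(3n/\sqrt I)^{n-1}+O\big(I^{3/2}e^{-\sqrt I/800}\big).$$
If $C$ is large enough, both terms are at most $I^{-n/8}$. ∎

*Proof of Theorem 3.* We may assume that $n$ is large. We apply Lemma 5 to $\Theta$ with
$$d=3,\qquad e=(n-1,\,n+2,\,0),\qquad D=10n,\qquad N_1=N_2=N,\qquad N_3=N^{72}.$$
Since $N$ is polynomial in $n$, the grid corresponds to $D^3$ connected simple graphs of polynomial size. By Lemma 12, an oracle for the cover time provides the values of $\Theta$ on the grid with $\delta=3N^{-9n}$. Using $(2D^2)^{3D}\le N^{5n}$, we see that the error in the coefficient is at most
$$N^{2n+1}\big(3N^{-4n}+24\cdot2^{2n+3}N^{-5n}\big)<\tfrac12.$$
By Lemma 11, rounding yields $(n+1)!\cdot\operatorname{ham}(H)$. The claim follows from Theorem 4. ∎

## A The dichotomy for the Moran process

*Proof of Corollary 2.* For $r=1$, the drift computed in the proof of Lemma 9 vanishes. Thus $\phi$ is a martingale, and $\rho_1(G,S)=\phi(S)/\phi(V(G))$.

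For $r>1$, hardness follows from Theorem 1, since $\rho_r(G)$ is an average of the values $\rho_r(G,\{v\})$. For the upper bound, Lemma 9 and repeated use of Markov's inequality show that the process is absorbed within $O(p\,|V(G)|^4)$ steps, except with probability $2^{-p}$. The transition probabilities have a common denominator of polynomial bit length, because the total fitness and the degrees each take at most $|V(G)|+1$ values. After clearing this denominator, the probability of fixation within the time limit becomes a sum, over trajectories of polynomial length, of polynomial-time computable nonnegative integers. Such a sum is a #P-function.

For $r<1$, exchanging the two types gives $\rho_r(G,S)=1-\rho_{1/r}(G,V(G)\setminus S)$, so both claims carry over. ∎

The same upper bound holds for the cover time. By [1], we have $\Pr_v(\tau_{\mathrm{cov}}>2j|V(G)|^3)\le2^{-j}$, so it again suffices to sum over walks of polynomial length.
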